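\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\e{{\rm e}}
\def\H{{\mathcal H}}
\def\C{{\mathcal C}}
\def\E{{\mathsf E}}
\def\N{{\mathsf N}}
\def\bPi{\overline{\Pi}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[MGT equation with memory with arbitrary kernels]
{On the Moore-Gibson-Thompson equation\\ with memory with arbitrary kernels:\\ the exact exponential rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
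We study the MGT equation with memory
$$\partial_{ttt}u+\alpha\partial_{tt}u-\beta\Delta\partial_tu-\gamma\Delta u
+\int_{[0,t]}\Delta u(t-s)\,g(ds)=0,$$
where $g$ is any real Radon measure, with no condition on its sign, regularity or growth.
For all $\alpha,\beta,\gamma>0$, we prove well-posedness and determine the exact exponential rate of the solutions.
It is the larger of the spectral bound and an explicit exponent, which measures the concentration of $g$ on very short intervals.
The second quantity can be dropped if $g$ is nonnegative or exponentially bounded, but not in general.
The formula holds for a positive selfadjoint operator in place of $-\Delta$ precisely when its frequencies have bounded gaps
(the necessity being shown for $\alpha\beta>\gamma$).
For summable kernels of any sign, we also characterize exponential stability for every unbounded operator.
\end{abstract}

\maketitle

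%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preamble: The MGT Equation}

\noindent
Let $\Omega\subset\R^d$ be a bounded domain, and let $-\Delta$ be the Dirichlet Laplacian.
The Moore-Gibson-Thompson (MGT) equation
$$\partial_{ttt}u+\alpha\partial_{tt}u-\beta\Delta\partial_tu-\gamma\Delta u=0,\qquad\alpha,\beta,\gamma>0,$$
describes sound waves in a fluid with thermal relaxation, as well as the vibrations of a standard linear solid.
It is well posed in $H_0^1(\Omega)\times H_0^1(\Omega)\times L^2(\Omega)$, and its longtime behavior is decided by the sign of
$$\varkappa=\beta-\frac\gamma\alpha.$$
Solutions decay exponentially in the \emph{subcritical} case $\varkappa>0$. An energy is conserved in the \emph{critical} case $\varkappa=0$,
and exponential growth occurs in the \emph{supercritical} case $\varkappa<0$ (see \cite{DP,KLM,MDT}).
In the first case, the best decay rate can be read from the roots of the characteristic polynomials \cite{PS}.

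%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\noindent
Molecular relaxation adds a convolution term to the model. With the so-called memory of type I, the equation becomes
\begin{equation}
\label{concrete}
\partial_{ttt}u+\alpha\partial_{tt}u-\beta\Delta\partial_tu-\gamma\Delta u+\int_0^tg(s)\Delta u(t-s)\,ds=0.
\end{equation}
Lasiecka and Wang \cite{LW1} proved exponential decay for $\varkappa>0$ and positive convex kernels with $g'+\delta g\leq0$.
In \cite{LW2} they traded convexity for a smallness condition on $g(0)$.
Dell'Oro, Lasiecka and Pata \cite{DLP} showed that exponential stability is lost when $\varkappa=0$.

The closest work to the present one is by Conti, Liverani and Pata \cite{CLP}.
They take $\varkappa>0$, and $g,g'$ summable and absolutely continuous, with
\begin{equation}
\label{old}
g\geq0,\qquad g'\leq0,\qquad\int_0^\infty g(s)\,ds<\gamma,\qquad g''\geq(\alpha-\delta)g'
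\end{equation}
for some $\delta>0$. They prove that the problem is well posed and has bounded energy.
They also prove that the energy decays exponentially, at an unspecified rate, if
\begin{equation}
\label{gexp}
g(s)\leq M_g\e^{-\omega_gs}\qquad\text{for some }M_g,\omega_g>0.
\end{equation}

Here all these hypotheses are removed. Our goals are the following:
\begin{itemize}
\item[$\bullet$] Find the exact exponential rate of \eqref{concrete} for every $\varkappa\in\R$ and every real Radon measure $g$.
\smallskip
\item[$\bullet$] For summable kernels of any sign, and any unbounded operator in place of $-\Delta$,
replace \eqref{old}-\eqref{gexp} by necessary and sufficient conditions.
\end{itemize}
For kernels of one sign, it is a familiar principle that exponential decay of the solutions forces exponential decay of the kernel.
See \cite{AR,MUR} for ordinary integro-differential equations, and \cite{FP} for viscoelasticity.
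The principle breaks down in our generality: the equation can be exponentially stable with a kernel of exponentially \emph{growing} amplitude.
Moreover, a discrete delay can stabilize the critical equation.

Since $g$ is arbitrary, we have neither a Lyapunov functional nor any a priori bound on the continuation of the Laplace transform $\hat g$.
The key remark is that the absence of characteristic roots in a half-plane means that one fixed function, built from $\hat g$,
\emph{omits the whole spectrum} of the operator. Schottky's theorem turns this qualitative information into a bound on $\hat g$.
Passing from that bound to estimates in time costs a logarithm. This loss is responsible for a second, nonspectral, term in the formula for the rate.

Both steps have relatives in the theory of Dirichlet series. The logarithmic loss is the mechanism behind Bohr's theorem on uniform convergence,
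and behind its failure for general frequencies (see \cite{SCH}). Brevig and Kouroupis \cite{BK} extended Bohr's theorem to functions omitting two values.
Geometric function theory was applied to equations with completely monotone memory by Eremenko and Ivanov \cite{EI}, who used the Schwarz lemma to count nonreal roots.
Our use of resolvent kernels and of the Paley-Wiener theorem is classical \cite{GLS,PRU}.

\subsection*{Plan of the paper}
Section~\ref{SFS} fixes the setting, and Section~\ref{SMR} contains the statements and two examples.
In Section~\ref{SEU} we reduce the problem to a family of scalar equations, whose characteristic functions are studied in Section~\ref{SCF}.
The scalar solutions are estimated in Section~\ref{SAK} for arbitrary kernels, and in Section~\ref{SFM} for kernels of finite mass.
The proofs are completed in Section~\ref{SPR}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
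\section{Functional Setting and Notation}
\label{SFS}

\subsection*{Spaces and frequencies}
Let $A$ be a selfadjoint operator on a real Hilbert space $H$, with spectrum ${\rm sp}(A)\subset(0,\infty)$.
We write $H^1$ for the domain of $A^{1/2}$, normed by $\|u\|_1=\|A^{1/2}u\|$, and $H^{-1}$ for its dual.
The phase space is $\H=H^1\times H^1\times H$. The set of \emph{frequencies} is
$$\Sigma=\big\{\sqrt{\beta\mu}:\mu\in{\rm sp}(A)\big\},\qquad\xi_0=\min\Sigma>0.$$
We say that $A$ has \emph{bounded gaps} if
\begin{equation}
\tag{BG}
\exists\,L>0\quad\text{such that}\quad\Sigma\cap[\tau,\tau+L]\neq\emptyset\quad\text{for every }\tau\geq0.
\end{equation}

\begin{remark}
The Dirichlet Laplacian satisfies (BG) on every bounded domain, in every dimension.
Indeed, fix a nonzero $\varphi\in\C_c^\infty(\Omega)$ and set $u=\varphi\,\e^{i\tau x_1}$.
Then $\|(-\Delta-\tau^2)u\|\leq C\tau\|u\|$ for $\tau\geq1$.
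Hence there is $\mu\in{\rm sp}(-\Delta)$ with $|\mu-\tau^2|\leq C\tau$, and so $|\sqrt\mu-\tau|\leq C$.
\end{remark}

\subsection*{Memory kernels}
A \emph{kernel} is a real Radon measure $g$ on $[0,\infty)$, that is, a signed measure of finite variation on each bounded interval.
A locally summable function is identified with $g(s)ds$, and $\delta_s$ is the Dirac mass at $s$. We put
$$(g*y)(t)=\int_{[0,t]}y(t-s)\,g(ds),\qquad g_1(t)=g([0,t]).$$
Note that $g*y=g_1*y'$ if $y$ is locally Lipschitz and $y(0)=0$.

Let $\Pi_\sigma=\{\lambda\in\mathbb C:\Re\lambda>\sigma\}$, with closure $\bPi_\sigma$.
We call $g$ \emph{transformable} if, for some $c>0$, the function $\e^{-ct}g_1(t)$ is summable and
$$\hat g(\lambda)=\lambda\int_0^\infty\e^{-\lambda t}g_1(t)\,dt$$
is bounded on $\Pi_c$. This is so whenever $\int\e^{-cs}|g|(ds)<\infty$, and then $\hat g$ is the usual Laplace transform.
Continuations of $\hat g$ are denoted by the same symbol. It is convenient to absorb $\gamma$ into the kernel, setting
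$$k=\frac{\gamma\delta_0-g}{\beta}.$$
For a transformable $g$, the \emph{characteristic functions} are
\begin{equation}
\label{chi}
\chi_\xi(\lambda)=\frac{\lambda^2(\lambda+\alpha)}{\xi^2}+\lambda+\hat k(\lambda),\qquad\xi\in(0,\infty],
\end{equation}
the first term being absent for $\xi=\infty$. They satisfy $\chi_\xi(\bar\lambda)=\overline{\chi_\xi(\lambda)}$.

\subsection*{Tools from complex analysis}
Besides the theorems of Montel and Hurwitz, we use three classical facts (see \cite{CON,RUD}).
\begin{itemize}
\item[{\bf (T1)}] \emph{Schottky's theorem.} If a family of holomorphic functions on a connected open set omits the values $0$ and $1$,
and is bounded at one point, then it is uniformly bounded on compact subsets.
\smallskip
\item[{\bf (T2)}] \emph{The Paley-Wiener theorem.} Up to a constant factor, the Laplace transform is an isometry
of $L^2(\R^+,\e^{-2\sigma t}dt)$ onto the Hardy space $H^2(\Pi_\sigma)$.
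\smallskip
\item[{\bf (T3)}] Let $y$ be continuous and exponentially bounded. If $\hat y$ extends holomorphically to a neighborhood of $\bPi_\sigma$,
and is $O(|\lambda|^{-2})$ at infinity in $\bPi_\sigma$, then shifting the line in the inversion formula gives
$$|y(t)|\leq\frac{\e^{\sigma t}}{2\pi}\int_\R|\hat y(\sigma+i\theta)|\,d\theta.$$
\end{itemize}
The letters $C,c$ stand for positive constants. They may depend on the structural data and on the half-plane under consideration,
but never on the frequency, on $\lambda$, on $t$ or on the initial data.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Statement of the Main Results}
\label{SMR}

\noindent
Let $\alpha,\beta,\gamma>0$ be arbitrary. We consider the equation
\begin{equation}
\label{eq}
\partial_{ttt}u+\alpha\partial_{tt}u+\beta A\partial_tu+\gamma Au-g*Au=0.
\end{equation}

\begin{definition}
A \emph{weak solution} is a function $u$ such that $z=(u,\partial_tu,\partial_{tt}u)$ belongs to $\C([0,\infty),\H)$,
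$\partial_{tt}u$ is locally absolutely continuous in $H^{-1}$, and \eqref{eq} holds in $H^{-1}$ for a.e.\ $t>0$.
\end{definition}

\begin{theorem}
\label{EU}
For every kernel $g$ and every $z_0\in\H$, there is a unique weak solution with $z(0)=z_0$.
The linear operators $S(t):z_0\mapsto z(t)$ are bounded on $\H$, locally uniformly in $t$.
\end{theorem}

The \emph{growth bound} of the equation is
$$\omega_*=\limsup_{t\to\infty}\frac{\log\|S(t)\|}{t}.$$
It is the infimum of the $\omega$ for which an estimate $\|S(t)\|\leq M\e^{\omega t}$ holds.
Thus \emph{exponential stability} means $\omega_*<0$. We compare $\omega_*$ with two numbers in $[-\infty,\infty]$.
\begin{itemize}
\item[$\bullet$] The \emph{spectral bound} $\sigma_*$ is the infimum of the $\sigma$ such that $\hat g$ extends meromorphically to $\Pi_\sigma$,
and no $\chi_\xi$ with $\xi\in\Sigma$ has a zero in $\Pi_\sigma$. No bound on the extension is required.
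If $g$ is not transformable, we set $\sigma_*=\infty$.
\smallskip
\item[$\bullet$] The \emph{concentration exponent} of $g$ is
$$\nu_*=\limsup_{t\to\infty}\frac{\log m(t)}{t},\qquad
m(t)=\sup_{\tau\in\R}\ \sup_{0<h\leq\e^{-t^2}}\bigg|\int_{(t-h,t]}\e^{-i\tau s}g(ds)\bigg|.$$
\end{itemize}
Our main result is the following.

\begin{theorem}
\label{RATE}
Let {\rm (BG)} hold. Then, for every kernel $g$,
$$\omega_*=\max\{\sigma_*,\nu_*\}.$$
Moreover, $\omega_*=\sigma_*$ if $g$ is a nonnegative measure, or if $\e^{-cs}g(s)\in L^p(\R^+)$ for some $c>0$ and $p>1$.
\end{theorem}

Neither the exponent $\nu_*$ nor the assumption (BG) can be dispensed with.

\begin{theorem}
\label{SHARP}
Let $\varkappa>0$.
\begin{itemize}
\item[(a)] If {\rm (BG)} holds, there are kernels $g\in L^1(\R^+)$ of arbitrarily small norm, with $\hat g$ holomorphic and bounded on $\Pi_{-1}$,
such that $\sigma_*<0$ and $\omega_*=0$.
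\item[(b)] If {\rm (BG)} fails, there is a smooth exponentially bounded kernel such that $\sigma_*<0$ and $\nu_*=-\infty$, but $\omega_*\geq0$.
\end{itemize}
\end{theorem}

For summable kernels, exponential stability can be decided without (BG), and without continuing $\hat g$.

\begin{theorem}
\label{SUM}
Let $A$ be unbounded, and let $g\in L^1(\R^+)$ have any sign. Then \eqref{eq} is exponentially stable if and only if
\begin{itemize}
\item[(i)] $\varkappa>0$;
\item[(ii)] no $\chi_\xi$ with $\xi\in\Sigma\cup\{\infty\}$ has a zero in $\bPi_0$; and
\item[(iii)] there are $M,\varepsilon>0$ such that, for all $t\geq0$,
$$\sup_{\xi\in\Sigma\cup\{0\}}\bigg|\int_t^\infty\e^{-i\xi s}g(s)\,ds\bigg|\leq M\e^{-\varepsilon t}.$$
\end{itemize}
Conditions {\rm (i)-(ii)} alone imply that $\|S(t)\|$ is bounded on $[0,\infty)$.
\end{theorem}

Condition (iii) is the exact substitute for \eqref{gexp}.
A version covering bounded operators and finite measures is Proposition~\ref{finite} below.

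To compare with \cite{CLP}, recall that the energy used there is
$$\E(t)=\|z(t)\|_\H^2+\int_0^t-g'(s)\|u(t)-u(t-s)\|_1^2\,ds,$$
whose last term is meaningful only for monotone kernels.
The next corollary contains both main theorems of \cite{CLP}, and identifies the rate.

\begin{corollary}
\label{COR}
Let $A$ be arbitrary and $\varkappa>0$. Let $g,g'$ be summable and locally absolutely continuous on $\R^+$, and assume \eqref{old} with $\delta=0$.
Then $\E(t)\leq M\E(0)$. An estimate $\E(t)\leq M\E(0)\e^{-\omega t}$ with some $\omega>0$ holds if and only if \eqref{gexp} does.
Under {\rm (BG)}, the supremum of the admissible $\omega$ is
$$\min\Big\{-2\sigma_*,\ \liminf_{s\to\infty}\frac{-\log g(s)}{s}\Big\}.$$
\end{corollary}

\begin{example}[A growing kernel]
Assume (BG) and $\varkappa>0$, and let
$$g(s)=\varepsilon\,\e^{as}\sin(\e^s),\qquad a\in\R,\quad\varepsilon>0.$$
With $v=a-\lambda$, we have for $-1<\Re v<0$
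$$\frac{\hat g(\lambda)}{\varepsilon}=\int_1^\infty x^{v-1}\sin x\,dx=\Gamma(v)\sin\frac{\pi v}{2}-\int_0^1x^{v-1}\sin x\,dx.$$
The middle term is holomorphic for $\Re v<0$, and the right-hand side for $\Re v>-1$. So $\hat g$ is entire.
By Stirling's formula, $|\Gamma(v)\sin\frac{\pi v}2|$ has the order of $|\Im v|^{\Re v-1/2}$.
Hence $\hat g$ is bounded on $\bPi_\sigma$ exactly when $\sigma\geq a-\frac12$.

Lemma~\ref{rigid} below gives $\sigma_*\geq a-\frac12$.
For small $\varepsilon$, Lemma~\ref{free} gives $\sigma_*\leq\max\{a-\frac12,-\varrho\}$, with $\varrho>0$ independent of $g$.
By Theorem~\ref{RATE}, for small $\varepsilon$ \emph{the equation is exponentially stable if and only if $a<\frac12$},
and $\omega_*=a-\frac12$ when $a\geq\frac12-\varrho$.
\end{example}

\begin{example}[Stabilization of the critical case]
Let $A$ be the Dirichlet Laplacian on $(0,\pi)$ and $\alpha=\beta=\gamma=1$, so that $\varkappa=0$ and $\Sigma=\{1,2,\ldots\}$.
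Take $g=\varepsilon\delta_{2\pi}$ with $\varepsilon>0$ small. A zero $\lambda=in+\eta$ of $\chi_n$ solves
$$(\lambda+1)(\lambda+in)\,\eta=\varepsilon n^2\e^{-2\pi\eta}.$$
Suppose $\Re\lambda\geq-\frac12$ and, by symmetry, $\Im\lambda\geq0$. Then $|\lambda+1||\eta|\leq\e^\pi\varepsilon n$.
This yields first $|\eta|\leq n/2$, and then $|\eta|\leq2\e^\pi\varepsilon$. Inserting the last bound in the equation,
$$\Re\lambda=-\frac{\varepsilon n^2}{2(1+n^2)}+O(\varepsilon^2)\leq-\frac\varepsilon4+O(\varepsilon^2)$$
uniformly in $n$. Hence $\omega_*=\sigma_*<0$.
So condition (i) of Theorem~\ref{SUM} is no longer necessary when $g$ is a measure.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Scalar Problem: Existence and Uniqueness}
\label{SEU}

\noindent
At the frequency $\xi\geq\xi_0$, equation \eqref{eq} reads
\begin{equation}
\label{scalar}
y'''+\alpha y''+\xi^2(y'+k*y)=0.
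\end{equation}
We measure the size of a function $y$ by
$$\N_\xi[y]=|y|+\xi^{-1}|y'|+\xi^{-2}|y''|+|k*y|+\xi^{-1}|k*y'|.$$
If $y\in\C^2$, $y(0)=y'(0)=0$ and $f$ is continuous, two derivatives pass onto $y$ in $f*y$. Hence
\begin{equation}
\label{Nconv}
\N_\xi[y+f*y]\leq\N_\xi[y]+|f|*\N_\xi[y].
\end{equation}

\begin{lemma}
\label{fund}
Equation \eqref{scalar} has a unique solution $r=r_\xi\in\C^3$ with $r(0)=r'(0)=0$ and $r''(0)=\xi^2$.
The functions $r,r',r'',k*r,k*r'$ are continuous in $(\xi,t)$, and $\N_\xi[r_\xi]$ is bounded on $[\xi_0,\infty)\times[0,T]$ for every $T$.
If $g$ is transformable, then $\N_\xi[r_\xi]$ is exponentially bounded and $\hat r_\xi=1/\chi_\xi$ on a right half-plane.
\end{lemma}

\begin{proof}
Let $c_\xi(t)=1-\cos\xi t$ and $f=\xi^{-2}r'''+r'$. In view of the initial conditions, \eqref{scalar} is equivalent to
\begin{equation}
\label{duhamel}
r=c_\xi+f*c_\xi,\qquad f=-\alpha\xi^{-2}r''-k*r.
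\end{equation}
Eliminating $r$, we get the Volterra equation
$$f+a_\xi+a_\xi*f=0,\qquad a_\xi=\alpha\cos\xi t+k*c_\xi.$$
The function $a_\xi(t)$ is continuous in $(\xi,t)$, and $|a_\xi|\leq\alpha+2|k|([0,T])$ on $[0,T]$.
The Neumann series provides a unique solution $f$, which is jointly continuous and bounded on $[0,T]$ uniformly in $\xi$.
The first claims follow from \eqref{Nconv}.
If $g$ is transformable, then $k*c_\xi=k_1*c_\xi'$ is exponentially bounded, and so is $f$ by the Gronwall lemma.
Since $k*r=k_1*r'$ and $k*r'=k_1*r''$, the same is true of $\N_\xi[r]$, and we may transform \eqref{scalar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{EU}]
Since $r(0)=r'(0)=0$, we have $(k*r)'=k*r'$, and $(k*r')'=k*r''$ a.e.
So $r'$ and $r''$ also solve \eqref{scalar}, the latter a.e. The solution with data $(y_0,y_1,y_2)$ is therefore
$$y=\xi^{-2}\big[(r''+\alpha r'+\xi^2r)y_0+(r'+\alpha r)y_1+ry_2\big].$$
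Differentiating twice, we see that $(\xi y,\xi y',y'')$ is obtained from its initial value by applying the matrix
$$\mathbb M_\xi(t)=\begin{pmatrix}
r+\xi^{-2}(r''+\alpha r')&\xi^{-2}(r'+\alpha r)&\xi^{-1}r\\
-k*r&\xi^{-2}(r''+\alpha r')&\xi^{-1}r'\\
-\xi^{-1}k*r'&-\xi^{-1}(r'+k*r)&\xi^{-2}r''
\end{pmatrix}.$$
Every entry is bounded by $C\N_\xi[r]$. Conversely, the first and the last column control $\N_\xi[r]$.

Let $B=(\beta A)^{1/2}$, whose spectrum is $\Sigma$. Through the functional calculus, define
$$(Bu,Bv,w)(t)=\mathbb M_B(t)(Bu_0,Bv_0,w_0),\qquad z_0=(u_0,v_0,w_0).$$
By Lemma~\ref{fund} and dominated convergence, $(u,v,w)\in\C([0,\infty),\H)$.
The time-integrated form of \eqref{scalar} carries over to $H^{-1}$. So $v=\partial_tu$, $w=\partial_{tt}u$, and $u$ is a weak solution.
As the entries of $\mathbb M_\xi(t)$ are continuous in $\xi$, the spectral theorem gives
\begin{equation}
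\label{norm}
c\sup_{\xi\in\Sigma}\N_\xi[r_\xi](t)\leq\|S(t)\|\leq C\sup_{\xi\in\Sigma}\N_\xi[r_\xi](t).
\end{equation}

Finally, let $z$ be a solution with null data, and apply to it the spectral projection of $A$ on $[0,n]$.
The result $z_n$ solves an equation with bounded coefficients.
The Gronwall lemma, applied to $\max_{s\leq t}\|z_n(s)\|_\H$, yields $z_n=0$ for every $n$. Hence $z=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Characteristic Functions}
\label{SCF}

\noindent
We start with the key fact: the mere absence of roots bounds the transform of the kernel.

\begin{lemma}
\label{rigid}
Assume {\rm (BG)} and let $\sigma>\sigma_*$. Then $\chi_\infty$ has no zeros in $\bPi_\sigma$,
and there is $R>0$ such that $\hat k$ is bounded on $\{\lambda\in\bPi_\sigma:|\lambda|\geq R\}$.
\end{lemma}

\begin{proof}
Fix $\sigma'\in(\sigma_*,\sigma)$. Away from the poles of $\hat k$, we have $\chi_\xi\to\chi_\infty$ locally uniformly as $\xi\to\infty$ in $\Sigma$,
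and $\chi_\infty\not\equiv0$. By the Hurwitz theorem, $\chi_\infty$ has no zeros in $\Pi_{\sigma'}$. Thus
$$Z(\lambda)=-\frac{\lambda^2(\lambda+\alpha)}{\lambda+\hat k(\lambda)}$$
is holomorphic on $\Pi_{\sigma'}$. It omits the value $\xi^2$ for every $\xi\in\Sigma$,
because $\chi_\xi=\chi_\infty(1-Z/\xi^2)$ and $Z$ vanishes at the poles of $\hat k$.

For large $\tau>0$, use (BG) to choose $\xi,\xi'\in\Sigma$ with $\xi\in[\tau,\tau+L]$ and $\xi'\in[\tau+2L,\tau+3L]$.
Then $\xi^2=\tau^2+O(\tau)$ and $c\tau\leq\xi'^2-\xi^2\leq C\tau$. The functions
$$f_\tau(\eta)=\frac{Z(i\tau+\eta)-\xi^2}{\xi'^2-\xi^2}$$
are holomorphic on $\Pi_{\sigma'}$ and omit $0$ and $1$.
Take $x_0>\sigma$ such that $\hat k$ is bounded on $\bPi_{x_0}$.
Then $Z(x_0+i\tau)=\tau^2+O(\tau)$, so $f_\tau(x_0)$ stays bounded as $\tau\to\infty$.
By (T1), the $f_\tau$ are uniformly bounded on the segment $[\sigma,x_0]$.
Hence, uniformly for $\lambda=x+i\tau$ with $\sigma\leq x\leq x_0$,
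$$Z(\lambda)=\tau^2+O(\tau)=-\lambda^2\big(1+O(\tau^{-1})\big).$$
We conclude that
$$\lambda+\hat k(\lambda)=(\lambda+\alpha)\big(1+O(\tau^{-1})\big)=\lambda+O(1).$$
Negative $\tau$ are covered by symmetry.
\end{proof}

\subsection*{A reference equation}
Given $\sigma\in\R$, we set $b=1-\sigma$ and $\zeta=\lambda+b$, so that $\Re\zeta\geq1$ on $\bPi_\sigma$. We compare $r_\xi$ with
$$r_\xi^0(t)=\e^{-bt}(1-\cos\xi t),\qquad\hat r_\xi^0=\frac1{D_\xi},\qquad D_\xi=\frac{\zeta(\zeta^2+\xi^2)}{\xi^2}.$$
On $\bPi_\sigma$, introduce the weight
$$w_\xi=\frac1{|\zeta|}+\frac1{|\zeta-i\xi|}+\frac1{|\zeta+i\xi|}\leq3.$$
Decomposition into partial fractions and a direct integration give
\begin{equation}
\label{w}
\frac{1+\xi^{-2}|\zeta|^2}{|D_\xi|}\leq2w_\xi,\qquad\frac1{|D_\xi|}\leq w_\xi,\qquad\int_\R w_\xi(\sigma+i\theta)^2d\theta\leq9\pi.
\end{equation}
Besides,
\begin{equation}
\label{diff}
\chi_\xi-D_\xi=\xi^{-2}p_2(\lambda)+\hat k-b,
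\end{equation}
where $p_2(\lambda)=\lambda^2(\lambda+\alpha)-\zeta^3$ has degree at most two. It follows that
\begin{equation}
\label{ratio}
\Big|\frac{\chi_\xi}{D_\xi}-1\Big|\leq Cw_\xi\qquad\text{on any subset of $\bPi_\sigma$ where $\hat k$ is bounded.}
\end{equation}
We also record that, uniformly for bounded $\eta$,
\begin{equation}
\label{high}
\chi_\xi(i\xi+\eta)=-2\eta-\alpha+\hat k(i\xi+\eta)+O(\xi^{-1}).
\end{equation}

\begin{lemma}
\label{dich}
Suppose that $\hat k$ extends to a continuous map of $\bPi_\sigma$ into the Riemann sphere, bounded for $|\lambda|\geq R$. Set
$$\iota=\inf\big\{|\chi_\xi(\lambda)|:\xi\in\Sigma,\ \lambda\in\bPi_\sigma\big\}.$$
\begin{itemize}
\item[(a)] If $\iota>0$, then $(1+|\hat k|)|D_\xi|\leq C|\chi_\xi|$ on $\bPi_\sigma$, for all $\xi\in\Sigma$.
\item[(b)] If $\iota=0$, one of the following occurs. Either $\chi_\xi$ has a zero in $\bPi_\sigma$ for some $\xi$ in the closure of $\Sigma$ in $(0,\infty]$,
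or there are $\xi_n\to\infty$ in $\Sigma$ and $\eta_n\to\eta$ in $\bPi_\sigma$ with $\chi_{\xi_n}(i\xi_n+\eta_n)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{w} and \eqref{ratio}, there is $R'\geq R$ such that $|\chi_\xi|\geq\frac12|D_\xi|\geq\frac16$
whenever $\lambda$ has distance at least $R'$ from $\{0,\pm i\xi\}$. At those points $\hat k$ is bounded.
At the remaining points, $|D_\xi|+|\chi_\xi-\hat k|\leq C$, and so $(1+|\hat k|)|D_\xi|\leq C(1+|\chi_\xi|)$. This proves (a).

In case (b), a minimizing sequence $(\xi_n,\lambda_n)$ eventually consists of points of the second kind, and we may assume $\Im\lambda_n\geq0$.
Along a subsequence, either $\lambda_n$ converges, or $\xi_n\to\infty$ and $\lambda_n-i\xi_n$ converges. These are the two alternatives.
\end{proof}

\begin{lemma}
\label{lower}
Assume {\rm (BG)} and let $\sigma>\sigma_*$. Then $(1+|\hat k|)|D_\xi|\leq C|\chi_\xi|$ on $\bPi_\sigma$, for all $\xi\in\Sigma$.
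\end{lemma}

\begin{proof}
Fix $\sigma'\in(\sigma_*,\sigma)$ and apply Lemma~\ref{rigid} to $\sigma'$.
Then Lemma~\ref{dich} is applicable, and only the second alternative in (b) remains to be excluded.
By \eqref{high} and the Montel theorem, a subsequence of the zero-free functions $\eta\mapsto\chi_{\xi_n}(i\xi_n+\eta)$
converges locally uniformly on $\Pi_{\sigma'}$ to a holomorphic function $F$, with $F(\eta)+2\eta$ bounded.
In particular $F\not\equiv0$, so $F$ has no zeros by the Hurwitz theorem. This rules out the second alternative.
\end{proof}

\begin{remark}
If $\e^{-cs}g(s)\in L^1(\R^+)$ for some $c$, the Riemann-Lebesgue lemma shows that every limit $F$ as above equals $-2\eta-\alpha\varkappa/\beta$.
Hence, under (BG), such kernels always have $\sigma_*\geq-\alpha\varkappa/(2\beta)$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Scalar Problem: Arbitrary Kernels}
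\label{SAK}

\noindent
Condition (BG) is in force throughout this section. We first show that an exponential bound on the solutions makes the kernel transformable.

\begin{lemma}
\label{nec}
For every kernel, $\sigma_*\leq\omega_*$.
\end{lemma}

\begin{proof}
Let $\omega>\omega_*$. By \eqref{norm}, $\N_\xi[r_\xi]\leq C\e^{\omega t}$ for $\xi\in\Sigma$.
So the Laplace transforms $\hat r_\xi$ of $r_\xi$ and $Q_\xi$ of $k*r_\xi$ are holomorphic on $\Pi_\omega$.
From $(k*r_\xi)*r_{\xi'}=r_\xi*(k*r_{\xi'})$, we see that the meromorphic function
$$\Theta=Q_\xi/\hat r_\xi$$
does not depend on $\xi\in\Sigma$. Transforming \eqref{scalar} gives
$$\big[\xi^{-2}\lambda^2(\lambda+\alpha)+\lambda+\Theta\big]\hat r_\xi=1,$$
so the bracket has no zeros in $\Pi_\omega$. It remains to prove that $k$ is transformable, with $\hat k=\Theta$.

Let $x=\Re\lambda$ be large. The function $f$ in \eqref{duhamel} satisfies $|f|\leq C\e^{\omega t}$.
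Hence $|Q_\xi|+|\hat f|\leq C/x\leq\frac12$, and
$$\hat r_\xi=\frac{\xi^2(1+\hat f)}{\lambda(\lambda^2+\xi^2)},\qquad
|\Theta(\lambda)|\leq\frac Cx\,\frac{|\lambda||\lambda^2+\xi^2|}{\xi^2}.$$
Choose $\xi\in\Sigma\cap[|\lambda|,|\lambda|+L]$. Since $\lambda^2+|\lambda|^2=2x\lambda$, we have $|\lambda^2+\xi^2|\leq2(x+L)\xi$.
Therefore $\Theta$ is bounded on some half-plane $\Pi_{x_0}$ with $x_0>0$.

By (T2), $\Theta/\lambda$ is the transform of a function $y$ with $\e^{-x_0t}y\in L^2(\R^+)$.
For a fixed $\xi$, we then have $y*r'=k*r=k_1*r'$. Differentiating twice,
$$\xi^2(y-k_1)+(y-k_1)*r'''=0\quad\text{a.e.}$$
As $r'''$ is continuous, the Gronwall lemma gives $y=k_1$ a.e., which is the claim.
\end{proof}

For the rest of the section, fix $\sigma>\sigma_*$. By Lemma~\ref{rigid}, $\hat k$ has finitely many poles in $\bPi_\sigma$.
The sum of their principal parts is the transform of an exponential polynomial $P$, which is real by symmetry. The kernel
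$$\ell=k-P$$
is transformable, and $\hat\ell$ is holomorphic near $\bPi_\sigma$ and bounded on $\bPi_\sigma$. For $\tau\in\R$, define
\begin{equation}
\label{J}
J_\tau(t)=\int_{[0,t]}\e^{(i\tau-b)(t-s)}\ell(ds).
\end{equation}
We have $\ell*r_\xi^0=\Re(J_0-J_\xi)$ and $\xi^{-1}\ell*(r_\xi^0)'=\Im J_\xi-b\xi^{-1}\ell*r_\xi^0$. As $J_0$ is real,
\begin{equation}
\label{Jequiv}
c|J_\xi-J_0|\leq|\ell*r_\xi^0|+\xi^{-1}|\ell*(r_\xi^0)'|\leq C|J_\xi-J_0|.
\end{equation}

\begin{proposition}
\label{comp}
For all $\xi\in\Sigma$ and $t\geq0$,
$$c|J_\xi(t)-J_0(t)|-C\e^{\sigma t}\leq\N_\xi[r_\xi](t)\leq C|J_\xi(t)-J_0(t)|+C\e^{\sigma t}.$$
\end{proposition}

\begin{proof}
We omit the index $\xi$. Consider the five continuous functions
\begin{equation}
\label{five}
\xi^{-j}\partial_t^j(r-r^0)\quad(j=0,1,2),\qquad\xi^{-j}\big(k*\partial_t^jr-\ell*\partial_t^jr^0\big)\quad(j=0,1).
\end{equation}
Their transforms are
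$$\frac{\lambda^j}{\xi^j}\Big(\frac1\chi-\frac1D\Big)\qquad\text{and}\qquad\frac{\lambda^j}{\xi^j}\Big(\frac{\hat k}\chi-\frac{\hat\ell}D\Big).$$
They are holomorphic near $\bPi_\sigma$, the poles of $\hat k$ being removable singularities.
We claim that they are bounded by $Cw^2$ on $\bPi_\sigma$.

Take $R$ so large that $|\hat k|\leq C$ and $|\hat P|\leq C/|\zeta|\leq Cw$ for $|\lambda|\geq R$.
For $|\lambda|\leq R$, the transforms are uniformly bounded by Lemma~\ref{lower}, while $w\geq c$.
For $|\lambda|\geq R$, Lemma~\ref{lower} and \eqref{ratio} give
$$\Big|\frac1\chi-\frac1D\Big|\leq\frac{Cw}{|D|},\qquad
\Big|\frac{\hat k}\chi-\frac{\hat\ell}D\Big|=\Big|\hat k\Big(\frac1\chi-\frac1D\Big)+\frac{\hat P}D\Big|\leq\frac{Cw}{|D|}.$$
Since $|\lambda/\xi|^j\leq C(1+\xi^{-2}|\zeta|^2)$, the claim follows from \eqref{w}.

By (T3) and \eqref{w}, the functions \eqref{five} are bounded by $C\e^{\sigma t}$.
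So are $\xi^{-j}\partial_t^jr^0$ for $j=0,1,2$, and we conclude by \eqref{Jequiv}.
\end{proof}

It remains to relate $J_\tau$ to the function $m$ of Section~\ref{SMR}.

\begin{lemma}
\label{conc}
The following statements hold for $t\geq1$.
\begin{itemize}
\item[(a)] $|J_\tau(t)|\leq Ct^2\e^{\sigma t}+Cm(t)$ for all $\tau\in\R$.
\item[(b)] If $|J_\xi-J_0|\leq C\e^{\sigma t}$ on $[0,\infty)$ for all $\xi\in\Sigma$, then $m(t)\leq C\e^{\sigma t}$.
\item[(c)] If $g$ is nonnegative, then $m(t)\leq C\e^{\sigma t}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $h=\e^{-t^2}$. Away from the origin, $\ell=-g/\beta-P$, and
$$\int_{t-2h}^{t+2h}|P(s)|\,ds\leq C\e^{Ct-t^2}\leq C\e^{\sigma t}.$$
So, up to a constant factor and an error $C\e^{\sigma t}$, we may replace $g$ by $\ell$ in the definition of $m(t)$.
Each test function $\phi$ below is locally Lipschitz, vanishes at $0$, and has $\hat\phi=O(|\lambda|^{-2})$ in $\bPi_\sigma$.
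As $\hat\ell$ is bounded, (T3) gives
\begin{equation}
\label{test}
|(\ell*\phi)(s)|\leq C\e^{\sigma s}\int_\R|\hat\phi(\sigma+i\theta)|\,d\theta,\qquad s\geq0,
\end{equation}
with $C$ independent of $\phi$.

\smallskip
\noindent(a) Take $\phi(x)=\e^{(i\tau-b)x}\min\{x/h,1\}$. With $\eta=\zeta-i\tau$,
$$|\hat\phi|=\Big|\frac{1-\e^{-h\eta}}{h\eta^2}\Big|\leq\min\Big\{\frac1{|\eta|},\frac2{h|\eta|^2}\Big\}.$$
Thus the integral in \eqref{test} is at most $C(1+\log h^{-1})\leq Ct^2$. With $\vartheta(x)=\e^{-bx}(1-x/h)$, the Fubini theorem yields
\begin{align*}
J_\tau(t)-(\ell*\phi)(t)&=\int_{(t-h,t]}\vartheta(t-s)\e^{i\tau(t-s)}\ell(ds)\\
&=-\e^{i\tau t}\int_0^h\vartheta'(x)\int_{(t-x,t]}\e^{-i\tau s}\ell(ds)\,dx.
\end{align*}
Since $\int_0^h|\vartheta'|\leq C$, this is bounded by $Cm(t)+C\e^{\sigma t}$.

\smallskip
\noindent(b) Given $\tau\geq0$, pick $\xi\in\Sigma\cap[\tau,\tau+L]$ and take $\phi(x)=\e^{-bx}(\e^{i\tau x}-\e^{i\xi x})$. Then
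$$\hat\phi=\frac{i(\tau-\xi)}{(\zeta-i\tau)(\zeta-i\xi)},$$
and the integral in \eqref{test} is at most $\pi L$. Hence $|J_\tau(s)-J_0(s)|\leq C\e^{\sigma s}$ for all $\tau\geq0$,
and for all $\tau\in\R$ by conjugation. By dominated convergence,
$$\lim_{T\to\infty}\frac1{2T}\int_{-T}^TJ_\tau(s)\,d\tau=\ell(\{s\}).$$
So $|J_0(s)|\leq C\e^{\sigma s}$ when $s$ is not an atom of $\ell$, and then for every $s$ by right continuity.
It follows that $|J_\tau(s)|\leq C\e^{\sigma s}$ for all $\tau$ and $s$.

The function $\e^{(b-i\tau)s}J_\tau(s)$ is the primitive of the measure $\e^{(b-i\tau)s}\ell(ds)$.
For $0<x\leq h$, an integration by parts gives
$$\int_{(t-x,t]}\e^{-i\tau s}\ell(ds)=\Big[\e^{-i\tau s}J_\tau(s)\Big]_{t-x}^t+b\int_{t-x}^t\e^{-i\tau s}J_\tau(s)\,ds,$$
which is bounded by $C\e^{\sigma t}$.

\smallskip
\noindent(c) Take $\phi(x)=\e^{-bx}\max\{0,1-|x/h-1|\}$. Then
$$|\hat\phi|=\Big|\frac{(1-\e^{-h\zeta})^2}{h\zeta^2}\Big|\leq\min\Big\{h,\frac4{h|\zeta|^2}\Big\},$$
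so the integral in \eqref{test} is at most $C$. The function $\phi$ is nonnegative, bounded, supported in $[0,2h]$, and $\phi\geq c$ on $[h/2,3h/2]$. Therefore
\[
m(t)\leq g((t-h,t])\leq C(g*\phi)(t+h/2)\leq C\e^{\sigma t}.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Scalar Problem: Kernels of Finite Mass}
\label{SFM}

\noindent
In this section $A$ is arbitrary and $|g|([0,\infty))<\infty$. Thus $\hat k$ is bounded and continuous on $\bPi_0$.
We use the reference equation with $\sigma=0$ and $b=1$, and we define $J_\tau$ by \eqref{J} with $\ell=k$.
The elementary relation \eqref{Jequiv} gives
\begin{equation}
\label{N0}
c|J_\xi-J_0|\leq\N_\xi[r_\xi^0]\leq C\big(\e^{-t}+|J_\xi-J_0|\big).
\end{equation}

\begin{lemma}
\label{res}
Let $\Phi,\Psi$ be continuous, exponentially bounded functions such that $(1+\hat\Phi)(1+\hat\Psi)=1$ on a right half-plane.
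Assume that $|\Phi(t)|\leq M\e^{-\varepsilon t}$, and that $|1+\hat\Phi|\geq c_0>0$ on $\Pi_0$.
Then $|\Psi(t)|\leq M'\e^{-\varepsilon't}$, where $M',\varepsilon'>0$ depend only on $M,\varepsilon,c_0$.
\end{lemma}

\begin{proof}
On $\Pi_{-\varepsilon/2}$, the derivative of $\hat\Phi$ is bounded by $4M/\varepsilon^2$.
Hence $|1+\hat\Phi|\geq c_0/2$ on $\Pi_{-\varepsilon'}$, for a suitable $\varepsilon'\in(0,\varepsilon/2]$.
Since $\hat\Psi=-\hat\Phi/(1+\hat\Phi)$, we learn from (T2) that
$$\|\e^{\varepsilon't}\Psi\|_{L^2}\leq2c_0^{-1}\|\e^{\varepsilon't}\Phi\|_{L^2}.$$
Now apply the Cauchy-Schwarz inequality to $\Psi=-\Phi-\Phi*\Psi$.
\end{proof}

\begin{proposition}
\label{finite}
Equation \eqref{eq} is exponentially stable if and only if
\begin{itemize}
\item[(a)] $\inf\{|\chi_\xi(\lambda)|:\xi\in\Sigma,\ \lambda\in\bPi_0\}>0$; and
\item[(b)] $\sup_{\xi\in\Sigma}|J_\xi(t)-J_0(t)|\leq C\e^{-\varepsilon t}$ for some $\varepsilon>0$.
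\end{itemize}
Condition {\rm (a)} alone implies that $\|S(t)\|$ is bounded.
\end{proposition}

\begin{proof}
All the estimates are uniform in $\xi\in\Sigma$, and we omit this index. With $p_2$ as in \eqref{diff}, let
$$\mathcal Ly=\xi^{-2}p_2(\partial_t)y+k*y-y,\qquad\Phi=\mathcal Lr^0,\qquad\Psi=-\mathcal Lr.$$
Then $|\Phi|\leq C\N[r^0]$ and $|\Psi|\leq C\N[r]$. By \eqref{diff},
$$1+\hat\Phi=\chi/D,\qquad1+\hat\Psi=D/\chi.$$
So $r=r^0+\Psi*r^0$ and $r^0=r+\Phi*r$, and \eqref{Nconv} yields
\begin{equation}
\label{two}
\N[r]\leq\N[r^0]+|\Psi|*\N[r^0],\qquad\N[r^0]\leq\N[r]+|\Phi|*\N[r].
\end{equation}

Assume (a). By Lemma~\ref{dich}, $|1+\hat\Phi|\geq c$ on $\Pi_0$.
Since $|J_\tau|\leq|k|*\e^{-t}$, the functions $\N[r^0]$ and $\Phi$ are bounded in $L^2\cap L^\infty$.
By (T2), $\Psi$ is bounded in $L^2$. So $\N[r]\leq C$ by \eqref{two}, and $\|S(t)\|\leq C$ by \eqref{norm}.
If (b) also holds, then $\N[r^0]$ and $\Phi$ decay exponentially by \eqref{N0}.
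So does $\Psi$, by Lemma~\ref{res}, and then $\N[r]$ by \eqref{two}.

Conversely, assume exponential stability. Then $\N[r]$ and $\Psi$ decay exponentially.
In particular $\hat r$ is bounded on $\bPi_0$, where $\hat r\chi=1$ by continuation. This is (a).
Moreover $|\chi/D|\leq C$ by \eqref{ratio}, that is, $|1+\hat\Psi|\geq c$ on $\Pi_0$.
Lemma~\ref{res}, with the roles exchanged, shows that $\Phi$ decays exponentially. Now (b) follows from \eqref{two} and \eqref{N0}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the Main Results}
\label{SPR}

\begin{proof}[Proof of Theorem \ref{RATE}]
By Lemma~\ref{nec}, $\sigma_*\leq\omega_*$, and we may assume $\sigma_*<\infty$.
For $\sigma>\sigma_*$, we combine \eqref{norm}, Proposition~\ref{comp} and Lemma~\ref{conc}(a) to get
$$\|S(t)\|\leq Ct^2\e^{\sigma t}+Cm(t),\qquad t\geq1.$$
Hence $\omega_*\leq\max\{\sigma_*,\nu_*\}$.

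Next, let $\sigma>\omega_*$. Then $\sigma>\sigma_*$ and $\|S(t)\|\leq C\e^{\sigma t}$.
By \eqref{norm} and Proposition~\ref{comp}, the hypothesis of Lemma~\ref{conc}(b) is met, so $\nu_*\leq\sigma$.
Thus $\nu_*\leq\omega_*$, and the formula is proved.

If $g$ is nonnegative, Lemma~\ref{conc}(c) gives $\nu_*\leq\sigma_*$.
If $\e^{-cs}g\in L^p$ with $p>1$, the H\"older inequality gives $m(t)\leq C\e^{ct-(1-1/p)t^2}$, and $\nu_*=-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SUM}]
We translate the two conditions of Proposition~\ref{finite}.
By \eqref{high} and the Riemann-Lebesgue lemma,
$$\chi_\xi(i\xi+\eta)\to-2\eta-\alpha\varkappa/\beta\qquad\text{as }\xi\to\infty,$$
uniformly for $\eta$ in compact subsets of $\bPi_0$. The limit has a zero in $\bPi_0$ exactly when $\varkappa\leq0$.
As $\Sigma$ is unbounded, (a) implies (i)-(ii). The converse follows from Lemma~\ref{dich}(b).

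Next, set
$$X_\xi(t)=\int_0^t\e^{-(t-s)}\e^{-i\xi s}g(s)\,ds,\qquad T_\xi(t)=\int_t^\infty\e^{-i\xi s}g(s)\,ds,$$
so that $\beta J_\xi=\e^{i\xi t}(\gamma\e^{-t}-X_\xi)$. For each fixed $t$, we have $X_\xi(t)\to0$ as $\xi\to\infty$.
Hence (b) is equivalent to the exponential decay of $X_\xi$, uniformly in $\xi\in\Sigma\cup\{0\}$.
This is in turn equivalent to (iii), because $X_\xi'+X_\xi=-T_\xi'$ gives
\[
T_\xi(t)=-X_\xi(t)+\int_t^\infty X_\xi(s)\,ds,\qquad X_\xi=\e^{-t}T_\xi(0)-T_\xi+\e^{-t}*T_\xi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR}]
We first check (ii) for every $\xi\in(0,\infty]$. For $\theta\in[0,1]$, let $\chi^\theta_\xi$ be the characteristic function of the kernel $\theta g$.
It is positive at $\lambda=0$, since $\int g<\gamma$. With $G(s)=\int_s^\infty g$ and $\tau>0$,
$$\frac\beta\tau\Im\big[(\alpha-i\tau)\chi_\xi^\theta(i\tau)\big]=\alpha\varkappa+\theta\int_0^\infty\big[g(s)+\alpha G(s)\big]\cos\tau s\,ds.$$
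The function $g+\alpha G$ is convex and decreases to zero. So the improper integral is nonnegative, as in P\'olya's criterion.
Thus $\chi_\xi^\theta$ has no imaginary zeros. It tends to infinity with $\lambda\in\bPi_0$, uniformly in $\theta$.
By the argument principle, its number of zeros in $\Pi_0$ does not depend on $\theta$.
For $\theta=0$ there are none, by the Routh-Hurwitz criterion.

We may therefore apply Theorem~\ref{SUM} to an operator with frequency set $[\xi_0,\infty)$.
By \eqref{norm}, the resulting upper bounds hold for $A$ as well.
So $\|S(t)\|$ is bounded, and $\omega_*<0$ under \eqref{gexp}. As $g'$ is summable, $\E(t)\leq M\E(0)$.

Call $\omega_g^*$ the lower limit in the statement. If $0<\omega<\min\{-2\omega_*,\omega_g^*\}$, then
$$\E(t)\leq C\E(0)\e^{-\omega t}\Big(1+\int_0^\infty-g'(s)\e^{\omega s}ds\Big),$$
and the integral is finite. Conversely, suppose that the energy estimate holds with $\omega>0$. Clearly $\omega\leq-2\omega_*$.
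Take a solution with $u(0)\neq0$, and $h>0$ such that $\|u\|_1\geq c$ on $[0,h]$.
Since $u(t)\to0$ in $H^1$, we have $\E(t)\geq c[g(t-h)-g(t)]$ for large $t$.
Summing over $t,t+h,t+2h,\ldots$ gives $g(t)\leq C\e^{-\omega t}$, so $\omega\leq\omega_g^*$.
Finally, under (BG), $\omega_*=\sigma_*$ by Theorem~\ref{RATE}.
\end{proof}

The counterexamples are perturbations of the equation without memory. We denote its characteristic functions by $\chi_\xi^0$,
so that $\chi_\xi=\chi_\xi^0-\hat g/\beta$.

\begin{lemma}
\label{free}
If $\varkappa>0$, there is $\varrho\in(0,1)$ such that, for all $\xi\geq\xi_0$ and $\lambda\in\bPi_{-\varrho}$,
$$|\chi_\xi^0(\lambda)|\geq c|D_\xi(\lambda)|\geq c\big(1+{\rm dist}(|\Im\lambda|,\{0,\xi\})\big),$$
where $D_\xi$ corresponds to $\sigma=-\varrho$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{SUM} with $g=0$ and frequency set $[\xi_0,\infty)$; condition (ii) holds by the Routh-Hurwitz criterion.
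By \eqref{norm}, $1/\chi_\xi^0=\hat r_\xi$ is uniformly bounded on some $\bPi_{-\varrho}$.
Now use Lemma~\ref{dich}(a) and $|D_\xi|\geq1/w_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SHARP}]
Below, $\varepsilon>0$ is small, $\tau=\Im\lambda$, and the constants do not depend on $\varepsilon$ or $n$.

\smallskip
\noindent{\bf I. Part (a).}
For $n\geq1$, let $h_n=\e^{-n^2}$ and $h_n'=h_n\exp(-\e^n)$. Define $g=\varepsilon\sum_ng_n$, where
$$g_n(s)=\frac{\e^{-n}}{n^2(n-s)}\quad\text{if }h_n'<|s-n|<h_n,$$
and $g_n=0$ elsewhere. The supports are disjoint, $\|g_n\|_{L^1}=2n^{-2}$, and $m(n)\geq\varepsilon n^{-2}$. So $g\in L^1$ and $\nu_*=0$.
On the other hand,
$$\hat g_n(\lambda)=\frac{2\e^{-n-\lambda n}}{n^2}\int_{h_n'}^{h_n}\frac{\sinh\lambda x}{x}\,dx.$$
For $|\Re\lambda|\leq1$ we have $|\sinh\lambda x-i\sin\tau x|\leq Cx$, and the sine integral is bounded. Hence $|\hat g_n|\leq Cn^{-2}$ in this strip.
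Therefore $\hat g$ is holomorphic on $\Pi_{-1}$, with $|\hat g|\leq C\varepsilon$.
By Lemma~\ref{free}, $\sigma_*\leq-\varrho$, whereas $\omega_*=0$ by Theorem~\ref{RATE}.

\smallskip
\noindent{\bf II. Part (b) for bounded $A$.}
Let $\phi$ be smooth, null near $0$, and equal to $\e^{-s}\sin(\e^s)$ for $s\geq1$. Take $g=\varepsilon\phi'''$.
Then $|g(s)|\leq C\varepsilon\e^{2s}$, and $|\hat g|=\varepsilon|\lambda^3\hat\phi|\leq C\varepsilon|\lambda|^3$ on $\bPi_{-\varrho}$.
As $\Sigma$ is bounded, $|D_\xi|\geq c(1+|\lambda|)^3$ there. So $\sigma_*\leq-\varrho$ by Lemma~\ref{free}.

Suppose that $\omega_*<0$, and fix $\xi\in\Sigma$. Then $\N_\xi[r]$ decays exponentially.
So do $g*r'$ and, by \eqref{scalar} and its derivative, $r'''$ and $r''''$. But integration by parts gives
$$\varepsilon^{-1}g*r'=\xi^2\phi'+r'''(0)\phi+\phi*r''''.$$
This forces $\phi'(s)\to0$ as $s\to\infty$, which is false.

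\smallskip
\noindent{\bf III. Part (b) for unbounded $A$.}
Let $W_n=\e^{6n}$ and $Y_n=\e^{8n}$. Since (BG) fails, there is an increasing sequence $\xi_n\in\Sigma$, $n\geq1$, with
$$\xi_n\geq Y_n,\qquad\Sigma\cap(\xi_n,\xi_n+2Y_n)=\emptyset.$$
Set $\tau_n=\xi_n+Y_n$, and fix a nonnegative $\psi\in\C_c^\infty(0,1)$ of unit integral. Define $g=\varepsilon\sum_ng_n$, where
$$g_n(s)=W_n^2\,\psi(W_n(s-n))\cos\tau_ns.$$
Then $g$ is smooth and $|g(s)|\leq C\varepsilon\e^{12s}$. Moreover,
$$\hat g_n(\lambda)=\frac{W_n}2\sum_\pm\e^{-n(\lambda\pm i\tau_n)}\,\hat\psi\Big(\frac{\lambda\pm i\tau_n}{W_n}\Big).$$
On $\bPi_{-1}$ we have $|\hat\psi(v)|\leq C(1+|v|)^{-4}$. So each term of $\hat g_n$ is bounded there by $C\e^{7n}=C\e^{-n}Y_n$,
and by $C\e^{-n}$ if $|\tau\pm\tau_n|\geq Y_n/2$.
When $|\tau\pm\tau_n|<Y_n/2$, the distance of $|\tau|$ from $\Sigma\cup\{0\}$ is at least $Y_n/2$.
Hence $\sum_n\hat g_n$ converges locally uniformly on $\bPi_{-1}$, and
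$$|\hat g(\lambda)|\leq C\varepsilon\big(1+{\rm dist}(|\tau|,\Sigma\cup\{0\})\big).$$
Lemma~\ref{free} gives $\sigma_*\leq-\varrho$ for small $\varepsilon$, which we now fix.

Let $|\tau-\tau_n|\leq W_n$. Since $|\hat\psi(i\theta)|\geq\cos1$ for $|\theta|\leq1$, one term of $\hat g_n(i\tau)$ has modulus at least $W_n/4$.
All the other terms of the series add up to $O(1)$. Recalling that $Y_n\leq\xi_n$, we obtain for large $n$
$$|\hat k(i\tau)|\geq c\varepsilon W_n,\qquad|\chi_{\xi_n}(i\tau)|\leq CY_n.$$
Consequently,
$$\int_\R\bigg|\frac{\hat k(i\tau)}{\chi_{\xi_n}(i\tau)}\bigg|^2d\tau\geq c\varepsilon^2\frac{W_n^3}{Y_n^2}=c\varepsilon^2\e^{2n}\to\infty.$$
If $\omega_*$ were negative, the functions $k*r_{\xi_n}$ would be bounded in $L^2(\R^+)$ by \eqref{norm}.
By analytic continuation, their transforms on the imaginary axis would be $\hat k/\chi_{\xi_n}$.
This contradicts the Plancherel theorem. Hence $\omega_*\geq0$.

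In both II and III the kernel is exponentially bounded, so that $\nu_*=-\infty$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
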